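\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\PP}{\mathbb P}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Generic Stable Bundles of Rank $n$ and Degree $ng$]
{A Short Construction of Generic Stable Bundles of Rank $n$ and Degree $ng$
over Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hu and Li which describes generic
stable bundles of rank $n$ and degree $ng$ over a curve of genus $g\ge 2$ by
elementary transformations. The proof rests on Riemann--Roch and
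semi-continuity. It assumes neither the existence of stable bundles nor the
irreducibility or the dimension of their moduli space.
\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}

\begin{say}
Fix an algebraically closed field $k$ of characteristic $0$ and a smooth
connected projective curve $X$ over $k$, of genus $g\ge 2$. For a line bundle
$L$ of degree $d$, write $\cM(n,L)$ for the moduli space of semi-stable bundles
of rank $n$ and determinant $L$. If $n$ does not divide $d$, then by work of
Newstead ([{\bf N1}]) and Grzegorczyk ([{\bf G}]) a generic such bundle is,
after a twist, an extension of a stable bundle of smaller rank by a trivial
bundle. If $n$ divides $d$, a twist makes $d=ng$. This case is the subject of
the main theorem of Hu and Li, and our purpose is to give it a short proof.
\end{say}

\begin{thm}\label{main}
{\rm ([{\bf HL}], Theorem 1.4)}
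Let $n\ge 1$, $d=ng$ and $L=\cO_X(P_0)$, with $P_0$ as in \ref{divisor}.
Consider the stable bundles $V$ in $\cM(n,L)$ with the following properties:
\begin{enumerate}
\item $h^1(V)=0$;
\item $V$ contains $\cO_X^{\oplus n}$ as a sub-sheaf;
\item for some sum $P=p_1+\dots+p_d$ of distinct points there is an exact
sequence
\begin{equation}\label{seq}
0\longrightarrow V^*\longrightarrow \cO_X^{\oplus n}
\overset{\varphi}{\longrightarrow}\cO_P\longrightarrow 0
\end{equation}
in which $\varphi$ is stable for the action of
$Aut(\cO_X^{\oplus n})\times Aut(\cO_P)$ (see \ref{git}).
\end{enumerate}
These bundles form a non-empty Zariski open subset of $\cM(n,L)$.
\end{thm}

The statement in [{\bf HL}] is that this set contains a non-empty open subset.
We find that it is itself open.

\begin{rem}
The parametrization goes back to Tjurin ([{\bf T1, T2}]). As Hurtubise explains
in \S 2 of [{\bf Hu}], Tjurin obtains generic stability by showing that the
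other bundles depend on too few parameters. Hurtubise extends this to all
degrees by computing the infinitesimal deformation map at a direct sum of line
bundles.
\end{rem}

The closest later result that we know of is due to Bolognesi and Brivio.

\begin{thm}
{\rm ([{\bf BB}], Theorem 1.2)}
Let $k=\mathbb C$, and let $X$ be non-hyperelliptic if $g>2$. Then
$\cM(n,\cO_X)$ is birational to a fibration over $\PP^{(n-1)g}$ with fibers
$(\PP^{n-1})^{ng}/\!/PGL(n)$.
\end{thm}

In \S 6 of [{\bf BB}] the stability of $\varphi$ is matched with the
$\alpha$-stability of a coherent system for large $\alpha$. This is weaker than
the stability of $V$, and to reach stable bundles, \S 4 of [{\bf BB}] takes as
known that a direct sum of line bundles of degree $g$ has a stable deformation.
A proof of Theorem \ref{main} along those lines therefore needs a separate
proof that stable bundles exist and are dense.

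\begin{say}
We regard $V$ as a sheaf of $k^n$-valued rational functions with simple poles
in prescribed directions, as is customary in the theory of Tjurin parameters
([{\bf K}], [{\bf BNR}]). Each subspace $S\subset k^n$ then gives a sub-bundle
$V_S$, whose degree is the number of these directions that lie in $S$. When the
only global sections of $V$ are the constants, Riemann--Roch shows that
\emph{every destabilizing sub-bundle is some $V_S$}. So the stability of $V$
and the stability of $\varphi$ are the same list of inequalities. One direction
of this equivalence produces a stable bundle, and the other gives (3). A single
bundle is enough, because the remaining conditions can be read off from
$H^0(V)$ and are open.

Several ingredients are borrowed. The Riemann--Roch estimate for a
destabilizing sub-bundle occurs in the proof of Theorem 3.10 of [{\bf HL}], and
the two open sets in our Corollary \ref{exist} are Conditions A and B of that
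paper. The sub-bundles $V_S$ give Claim 1 in \S 6 of [{\bf BB}]. Open
conditions are tested on a direct sum of line bundles in both [{\bf Hu}] and
[{\bf BB}].

The gain is in what can be left out. The identification of the destabilizing
sub-bundles replaces the diagram chases in \S 3 of [{\bf HL}]. The direct proof
of openness replaces the classification of orbits, the universal extension, the
quotient by a group scheme and the dimension count in \S\S 4--5 there. Nor do
we need coherent systems, deformation theory, or any bound on families of
non-stable bundles.
\end{say}

\begin{say}
Definitions and quoted facts are collected in \S 2. In \S 3 we compare the two
notions of stability and construct a stable bundle. In \S 4 we prove openness
and deduce Theorem \ref{main}.
\end{say}

\begin{say}
Our notation is as follows.
\par\noindent $d=ng$ throughout, and points are closed points.
\par\noindent $H^i(V)=H^i(X,V)$, and $h^i(V)$ is its dimension.
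\par\noindent $e_1,\dots,e_n$ is the standard basis of $k^n$, and
$\langle\ ,\ \rangle$ is the standard pairing.
\end{say}

\section{Preliminaries}

\begin{defn}
A vector bundle $V$ of rank $n$ and degree $ng$ is stable if $\deg F<rg$ for
each sub-bundle $F$ of rank $r$ with $0<r<n$.
\end{defn}

For a bundle $F$ of rank $r$, Riemann--Roch reads
\begin{equation}\label{rr}
h^0(F)-h^1(F)=r+(\deg F-rg).
\end{equation}
In particular, in rank $n$ and degree $ng$, the conditions $h^1(V)=0$ and
$h^0(V)=n$ are equivalent.

\begin{say}\label{divisor}
As in 2.3 of [{\bf HL}], $P_0=D_1+\dots+D_n$ is a sum of $d$ distinct points,
where each $D_j$ consists of $g$ points and no non-zero regular differential
vanishes on $D_j$. (There this is written as the non-vanishing of a
$g\times g$ determinant. A general choice of points will do.) By Serre duality
and \eqref{rr}, $h^0(\cO_X(D_j))=1$.
\end{say}

\begin{say}\label{git}
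Let $P=p_1+\dots+p_d$ be a sum of distinct points. A surjection
$\varphi\colon\cO_X^{\oplus n}\to\cO_P$ is the same as a $d$-tuple of non-zero
vectors $\varphi_i\in k^n$, by the rule
$\varphi(u)=(\langle\varphi_i,u(p_i)\rangle)_i$. The group $Aut(\cO_P)$
rescales these vectors, and $Aut(\cO_X^{\oplus n})=GL(n)$ moves them
simultaneously. Following Definition 4.11 of [{\bf HL}], we call $\varphi$
stable if the point $([\varphi_1],\dots,[\varphi_d])$ of $(\PP^{n-1})^d$ is
$PGL(n)$-stable for the linearization with equal weights. For a subspace
$S\subset k^n$, put
$$m(S)=\#\{i:\varphi_i\in S\}.$$
Since $d/n=g$, Mumford's criterion ([{\bf MF}], Proposition 3.4) says that
$\varphi$ is stable if and only if
\begin{equation}\label{mumford}
m(S)<g\dim S\qquad\text{for all subspaces } 0\ne S\subsetneq k^n.
\end{equation}
\end{say}

\begin{say}\label{moduli}
About $\cM(n,L)$ we use only the description of its topology that comes with
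its construction ([{\bf N2}], Chapter 5). The isomorphism classes of stable
bundles form an open subset $\cM^s$, which for all we assume could be empty.
There are a scheme $R$ of finite type and a vector bundle $\cV$ on $X\times R$
such that $t\mapsto[\cV_t]$ is a geometric quotient map $R\to\cM^s$. Thus a
subset of $\cM^s$ is open if its inverse image in $R$ is open.
\end{say}

\section{Stable bundles from stable configurations}

In this section we write down the bundle $V$ of \eqref{seq} explicitly and
decide when it is stable.

\begin{say}\label{construction}
Let $P$ and $\varphi$ be as in \ref{git}, with $\varphi$ not necessarily
stable, and let $z_i$ be a local parameter at $p_i$. Let $V_\varphi$ be the
sheaf of $k^n$-valued rational functions that are regular away from $P$ and at
each $p_i$ have the form
$$c\,\varphi_i/z_i+(\text{regular}),\qquad c\in k.$$
It contains $\cO_X^{\oplus n}$. If $\varphi_i,v_2,\dots,v_n$ is a basis of
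$k^n$, then $\varphi_i/z_i,v_2,\dots,v_n$ is a frame of $V_\varphi$ near $p_i$.
So $V_\varphi$ is a bundle of rank $n$, and the section
$e_1\wedge\dots\wedge e_n$ of $\det V_\varphi$ has divisor $P$. In particular
$\det V_\varphi\cong\cO_X(P)$.

A $k^n$-valued rational function $u$ pairs regularly with all local sections of
$V_\varphi$ exactly when $u$ is regular and $\langle\varphi_i,u(p_i)\rangle=0$
at each $p_i$. Hence $V_\varphi^*=\ker\varphi$, and a bundle $V$ fits into
\eqref{seq} if and only if $V\cong V_\varphi$.
\end{say}

\begin{say}
For a subspace $S\subset k^n$, let $V_S\subset V_\varphi$ be the sub-sheaf of
$S$-valued functions. It is the sub-bundle whose generic fiber is spanned by
$S$. If $c\,\varphi_i/z_i+(\text{regular})$ is $S$-valued, then
$c\,\varphi_i\in S$. So $V_S/(S\otimes\cO_X)$ has length one at each $p_i$ with
$\varphi_i\in S$, and is zero elsewhere. Therefore
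\begin{equation}\label{degree}
\operatorname{rank}V_S=\dim S,\qquad \deg V_S=m(S).
\end{equation}
\end{say}

\begin{prop}\label{key}
Suppose that $h^0(V_\varphi)=n$. Then $V_\varphi$ is stable if and only if
$\varphi$ is stable.
\end{prop}

\begin{proof}
By \eqref{mumford} and \eqref{degree}, it is enough to show that a sub-bundle
$F$ of rank $r$ and degree at least $rg$ is one of the $V_S$. By \eqref{rr},
$H^0(F)$ contains a subspace $S$ of dimension $r$. By hypothesis
$H^0(V_\varphi)$ is the space $k^n$ of constants, so $S\subset k^n$. Linearly
independent constants are independent over $k(X)$. Hence $S$ spans the generic
fiber of $F$, and $F=V_S$.
\end{proof}

\begin{cor}\label{exist}
For $P=P_0$ there is a $\varphi$ such that $h^0(V_\varphi)=n$ and $V_\varphi$
is stable.
\end{cor}

\begin{proof}
We intersect two subsets of the irreducible variety $(k^n\setminus\{0\})^d$ of
all $\varphi$.

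The first is defined by $h^0(V_\varphi)=n$. Inside the fixed vector space
$H^0(\cO_X(P_0))^{\oplus n}$, the sections $f$ of $V_\varphi$ are the solutions
of the linear equations
$$(z_if)(p_i)\wedge\varphi_i=0,\qquad i=1,\dots,d.$$
The coefficients are linear in $\varphi$, and the constants are always
solutions, so the subset is open. It is not empty: taking $\varphi_i=e_j$ for
$p_i\in D_j$ gives $V_\varphi=\bigoplus_j\cO_X(D_j)$, which has $h^0=n$ by
\ref{divisor}.

The second is the non-empty open subset where any $n$ of the $\varphi_i$ are
linearly independent. There $m(S)\le\dim S<g\dim S$ for
$0\ne S\subsetneq k^n$, because $g\ge2$. So $\varphi$ is stable.

Proposition \ref{key} applies to any $\varphi$ in the intersection.
\end{proof}

\section{An open subset of $\cM(n,L)$}

It remains to recognize the bundles $V_\varphi$ with $h^0=n$ by a condition
that does not mention $\varphi$ and is open in families.

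\begin{defn}
A bundle $V$ of rank $n$ and degree $d$ is \emph{good} if $h^0(V)=n$ and, for a
basis $s_1,\dots,s_n$ of $H^0(V)$, the section $s_1\wedge\dots\wedge s_n$ of
$\det V$ is non-zero and has only simple zeros.
\end{defn}

\begin{lem}\label{recognize}
$V$ is good if and only if $h^0(V)=n$ and $V\cong V_\varphi$ for some $P$ and
$\varphi$.
\end{lem}

\begin{proof}
If $h^0(V_\varphi)=n$, then $e_1,\dots,e_n$ is a basis of $H^0(V_\varphi)$, and
$V_\varphi$ is good by \ref{construction}.

Conversely, let $V$ be good, and let $P=p_1+\dots+p_d$ be the divisor of
$s_1\wedge\dots\wedge s_n$. The map
$(s_1,\dots,s_n)\colon\cO_X^{\oplus n}\to V$ is an isomorphism away from $P$,
so it identifies $V$ with a sheaf of $k^n$-valued rational functions. The
length of its cokernel at $p_i$ is the order of vanishing of its determinant,
which is one. The cokernel at $p_i$ is therefore killed by $z_i$, and is a line
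in $z_i^{-1}\cO_{X,p_i}^{\oplus n}/\cO_{X,p_i}^{\oplus n}\cong k^n$. If
$\varphi_i$ spans this line, then $V=V_\varphi$.
\end{proof}

\begin{lem}\label{open}
Let $T$ be a scheme of finite type, and let $\cV$ be a vector bundle on
$X\times T$ whose restrictions $\cV_t$ have rank $n$ and degree $d$. Then the
set of $t$ for which $\cV_t$ is good is open.
\end{lem}

\begin{proof}
By semi-continuity we may replace $T$ by the open subset where $h^1(\cV_t)=0$.
The direct image of $\cV$ on $T$ is then locally free with fibers $H^0(\cV_t)$
([{\bf Ha}], III.12.8 and III.12.11). Working locally on $T$, we may thus
choose sections $s_1,\dots,s_n$ of $\cV$ that restrict to a basis of every
$H^0(\cV_t)$. Put $\sigma=s_1\wedge\dots\wedge s_n$.

The pairs $(x,t)$ such that $\sigma_t$ vanishes at $x$ to order at least two
(possibly identically) form a closed subset of $X\times T$. Indeed, it is given
locally by $\sigma=\partial\sigma/\partial z=0$, with $z$ a coordinate on $X$.
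As $X$ is projective, its image in $T$ is closed. The complement of this image
is the set in question.
\end{proof}

\begin{say}
\emph{Proof of Theorem \ref{main}.}
Let $\cM^0\subset\cM^s$ be the set of good stable bundles. It is open in
$\cM(n,L)$ by Lemma \ref{open} and \ref{moduli}. It is not empty, since the
stable bundle of Corollary \ref{exist} has determinant $\cO_X(P_0)=L$ and is
good by Lemma \ref{recognize}.

Let $V\in\cM^0$. Then (1) holds by \eqref{rr}. By Lemma \ref{recognize} we have
$V\cong V_\varphi$, so \ref{construction} gives (2) and the sequence
\eqref{seq}. By Proposition \ref{key}, $\varphi$ is stable, which gives (3).

Conversely, a stable $V$ satisfying (1) and (3) has $h^0(V)=n$ and
$V\cong V_\varphi$, so it is good. Thus $\cM^0$ is exactly the set described in
the theorem. \qed
\end{say}

\begin{rem}
We close with two comments.
\begin{enumerate}
\item The only choices in the proof of Lemma \ref{recognize} are a basis of
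$H^0(V)$ and a generator of each line. So $V\in\cM^0$ determines $P$, and
determines $\varphi$ up to $Aut(\cO_X^{\oplus n})\times Aut(\cO_P)$. This
recovers the classification by orbits in \S 4 of [{\bf HL}].
\item The hypothesis $h^0(V_\varphi)=n$ in Proposition \ref{key} cannot be
dropped. For $n=2$ and $g>3$, an example in \S 6 of [{\bf BB}] has a stable
configuration whose bundle is not semi-stable.
\end{enumerate}
\end{rem}

\end{document}
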